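\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp Semiparametric Inference Using Fractional Posteriors\\ with Gaussian Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

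\begin{document}
\maketitle

\begin{abstract}
For Gaussian priors and concave log-likelihoods, we bound the total variation distance between the fractional posterior of a functional and a normal law centred at the posterior mean. No change-of-measure condition is needed. In density estimation we then find the leading bias of this mean. For the Mat\'ern prior of any regularity $\gamma$, the Bernstein--von Mises theorem holds as soon as the smoothness indices of the truth and of the functional satisfy $\beta+\mu>\gamma+1/2$, which is the threshold of the conjugate white noise model. For periodic priors we show that this threshold is sharp for all $\beta,\mu,\gamma>0$, and we determine how fast the fractional exponent may vanish if shift-and-rescale credible sets are to remain efficient. The white noise threshold is not universal: for some non-stationary priors the theorem fails even at the uniform density.
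\end{abstract}

\section{Introduction}

This paper determines when fractional posteriors based on Gaussian process priors give valid inference on a functional. Given a log-likelihood $\ell_n$, a prior $\Pi$ and an exponent $\alpha_n\in(0,1]$, the fractional posterior, or $\alpha_n$-posterior, is
\[
d\Pi_{\alpha_n}(\eta\mid Y)\propto e^{\alpha_n\ell_n(\eta)}\,d\Pi(\eta).
\]
We write $N=n\alpha_n$ for the effective sample size and assume only that $N\to\infty$. The usual posterior, $\alpha_n=1$, is included throughout.

\citet{LTCR} proved a semiparametric Bernstein--von Mises (BvM) theorem for these measures, extending the change-of-measure method of \citet{C12}, \citet{RR12} and \citet{CR15}. Consider density estimation with a Gaussian prior of regularity $\gamma$ on $\log f$, a truth $\log f_0\in C^\beta$ and a functional $\int af$ with $a\in C^\mu$. Their Corollary 2.11 assumes $\gamma\wedge\beta>1/2+(\gamma-\mu)\vee0$, and its proof covers the larger range
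\begin{equation}\label{old}
\gamma\wedge\beta+\mu>\gamma+1/2 .
\end{equation}
This forces $\mu>1/2$, however smooth the truth is. They also introduced shift-and-rescale credible sets, and proved that these are efficient if their centre is within $o_P(n^{-1/2})$ of an efficient estimator. For $\alpha_n\to0$ they settled this condition in conjugate Gaussian models, and observed by simulation that the same answer appears to hold in density estimation.

The conjugate model shows what to aim for. Observe $Y_k=w_{0,k}+n^{-1/2}\epsilon_k$ with standard normal errors, and give the $w_k$ independent $\cN(0,\lambda_k)$ priors with $\lambda_k\asymp k^{-2\gamma-1}$. The $\alpha_n$-posterior of $\sum a_kw_k$ is Gaussian, and its mean has bias
\begin{equation}\label{conj}
-\sum_k\frac{a_kw_{0,k}}{1+N\lambda_k}.
\end{equation}
For $\beta+\mu<2\gamma+1$ this is of order $N^{-(\beta+\mu)/(2\gamma+1)}$ in the worst case. The threshold for the BvM theorem is therefore $\beta+\mu>\gamma+1/2$ \citep{KVZ}. Condition \eqref{old} is stronger because it bounds the bias through the contraction rate, which also contains the posterior spread. We obtain the following results for non-conjugate models.
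\begin{enumerate}
\item The posterior of a functional is asymptotically normal around its own mean, in total variation. For bounded linear functionals of a density, posterior consistency is enough.
\item In density estimation, \eqref{old} can be replaced by $\beta+\mu>\gamma+1/2$ for the Mat\'ern prior and its periodic version, for every $\gamma>0$. The white noise conditions on $\alpha_n$ for shift-and-rescale sets also carry over. For periodic priors, both statements are sharp over the whole range of parameters.
\item For a general Gaussian prior of regularity $\gamma$, the posterior variance creates a second bias, and $\beta$ has to be replaced by $\beta\wedge2\gamma$. We give a prior for which this bias occurs.
\end{enumerate}

Two recent works are close to ours. \citet{Rosa} applies Stein's method and integration by parts to semiparametric BvM theorems. He obtains bounded Lipschitz bounds in models of finite but growing dimension, with applications to quadratic functionals in white noise and to histogram priors. Our Theorem \ref{general} uses the same two tools, and adds the Brascamp--Lieb inequality to separate the shape of the posterior from its location. That inequality is used for contraction rates in exponential families by \citet{DFG}. \citet{RAR} show that, in parametric models, $\sqrt n\alpha_n\to\infty$ is the threshold for efficiency of the $\alpha_n$-posterior mean. Theorem \ref{sets} is a semiparametric counterpart. A different way to weaken \eqref{old} is to correct the posterior \citep{YFHR}, whereas we leave it unchanged.

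\medskip\noindent\textbf{Outline.} Section \ref{sbvm} contains the BvM theorems and Section \ref{ssets} treats confidence intervals. Both rest on the expansion of the posterior mean in Section \ref{smean}. Proofs are in the appendices.

\medskip\noindent\textbf{Framework and notation.} We write $E_{\alpha_n}$ and $\mathcal L_{\alpha_n}$ for expectations and laws under $\Pi_{\alpha_n}(\cdot\mid Y)$, and $\bar\psi=E_{\alpha_n}\psi$. The symbols $o_P$ and $O_P$ refer to the true law of the data. The inner product of $L^2=L^2[0,1]$ is $\ip\cdot\cdot$, and $H^s$ is the Sobolev space. Constants in $\lesssim$ do not depend on $n$, $\alpha_n$ or the data.

\section{Semiparametric Bernstein--von Mises Theorems}\label{sbvm}

\subsection{A generic log-concave setting}

Let $\mathbb B$ be a separable Banach space. We say that $F\in C^k_{\exp}$ if $F:\mathbb B\to\R$ is $k$ times continuously Fr\'echet differentiable, and $F$ and these derivatives are bounded by $Ce^{C\|\eta\|}$ for some $C$.

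\begin{assumption}\label{concave}
The prior is a centred Gaussian measure on $\mathbb B$ with reproducing kernel Hilbert space (RKHS) $\HH$. Almost surely, $\ell_n$ is concave and belongs to $C^2_{\exp}$. The functional $\psi$ belongs to $C^1_{\exp}$.
\end{assumption}

Let $I_\eta(h,k)=-n^{-1}D^2\ell_n(\eta)[h,k]$ be the observed information. For a linear form $u$, let $\|u\|_{\eta}\in[0,\infty]$ be the least $c$ such that $|u[k]|\le c\,I_\eta(k,k)^{1/2}$ for all $k\in\HH$.

\subsection{General BvM theorems}

\begin{theorem}\label{general}
Under Assumption \ref{concave}, for all $n$, $h\in\HH$ and $V>0$,
\begin{multline*}
d_{TV}\big(\mathcal L_{\alpha_n}(\sqrt N(\psi-\bar\psi)),\cN(0,V)\big)\le\frac2V\,E_{\alpha_n}\big|D\psi(\eta)[h]-V\big|\\
+\sqrt{\frac{\pi}{2V}}\Big\{\big(E_{\alpha_n}\|D\psi(\eta)-I_\eta(h,\cdot)\|_\eta^2\big)^{1/2}+\frac{\|h\|_\HH}{\sqrt N}\Big\}.
\end{multline*}
\end{theorem}

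Theorem 2.2 of \citet{LTCR} allows any prior, but requires a change-of-measure condition and remainders that are negligible at scale $N^{-1/2}$. Under Assumption \ref{concave}, neither is needed for asymptotic normality. The terms above only have to tend to zero, at no particular rate.

From now on, $Y_1,\dots,Y_n$ are i.i.d.\ from a continuous positive density $f_0=e^{w_0}$ on $[0,1]$. The prior is the law of $f=e^W/\int e^W$, where $W$ is a centred Gaussian process in $C[0,1]$ that does not depend on $n$. For a non-constant $a\in L^2$, put
\[
\psi(f)=\int af,\qquad\hat\psi=\frac1n\sum_{i=1}^na(Y_i),\qquad V_0=\Var_{f_0}(a).
\]
We say that \emph{the BvM theorem holds} if
\begin{equation}\label{bvm}
d_{TV}\big(\mathcal L_{\alpha_n}(\sqrt N(\psi-\hat\psi)),\cN(0,V_0)\big)=o_P(1).
\end{equation}

\begin{corollary}[Density estimation]\label{shape}
Suppose that $\HH+\R$ is dense in $L^2$ and that $E_{\alpha_n}\int(1+a^2)|f-f_0|=o_P(1)$. Then
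\[
d_{TV}\big(\mathcal L_{\alpha_n}(\sqrt N(\psi-\bar\psi)),\cN(0,V_0)\big)=o_P(1).
\]
Consequently, \eqref{bvm}, its weak convergence version, and $\bar\psi-\hat\psi=o_P(N^{-1/2})$ are all equivalent.
\end{corollary}

For bounded $a$, the second hypothesis is $L^1$-consistency. This holds whenever $w_0$ is in the support of $W$ \citep[Section 4.1]{LTCR}.

\subsection{Gaussian process priors}

Fix $\gamma>0$ and put $s=\gamma+1/2$. Adding a constant to $W$ does not change $f$, so only $W-\int W$ matters.

\begin{assumption}[Prior of regularity $\gamma$]\label{prior}
We have $W-\int W=\sum_{k\ge1}\lambda_k^{1/2}Z_ke_k$, where the $Z_k$ are i.i.d.\ standard normal, $(e_k)_{k\ge0}$ is an orthonormal basis of $L^2$ with $e_0=1$, and $\lambda_k\asymp k^{-2s}$. With $h_k=\ip h{e_k}$ and $|h|^2=\sum_{k\ge1}h_k^2/\lambda_k$, the space $\KK=\{h\in L^2:|h|<\infty\}$ embeds continuously in $H^s[0,1]$.
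\end{assumption}

Smoothness is measured in the classes
\[
\cB^\theta=\Big\{u\in L^2:\ \|u\|_{\cB^\theta}^2:=\sup_{K\ge1}K^{2\theta}\sum_{k\ge K}u_k^2<\infty\Big\},\qquad\theta>0.
\]

\begin{example}[Mat\'ern]\label{matern}
Let $W$ be the restriction to $[0,1]$ of the stationary process on $\R$ with spectral density $(1+\xi^2)^{-s}$. Its RKHS is $H^s[0,1]$, with an equivalent norm \citep[Chapter 11]{GV}. Any prior with this RKHS satisfies Assumption \ref{prior}, by the min-max principle. Brownian motion released at zero is another instance, with $\gamma=1/2$. For such priors and $\theta<s$, real interpolation identifies $\cB^\theta$ with the Besov space $B^\theta_{2,\infty}[0,1]$, which contains $C^\theta$.
\end{example}

\begin{example}[Periodic Mat\'ern]\label{periodic}
Take $e_{2j-1}=\sqrt2\cos(2\pi j\,\cdot)$, $e_{2j}=\sqrt2\sin(2\pi j\,\cdot)$, and $\lambda_{2j-1}=\lambda_{2j}=(1+j^2)^{-s}$ or $j^{-2s}$. Then $\cB^\theta$ is the periodic space $B^\theta_{2,\infty}$ for every $\theta>0$.
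\end{example}

\begin{assumption}\label{cases}
Assumption \ref{prior} holds, $w_0\in\cB^\beta$ and $a\in\cB^\mu$ with $\beta,\mu>0$, and we are in one of the following cases:
\begin{itemize}
\item[(P)] the prior is that of Example \ref{periodic}, and $f_0(0)=f_0(1)$;
\item[(M)] the prior is the Mat\'ern process with $\gamma\le1/2$, and $\beta<s$;
\item[(G)] the prior is arbitrary, and $1/2<\beta<2\gamma$.
\end{itemize}
\end{assumption}

The upper bounds on $\beta$ do not exclude smoother truths, since the classes $\cB^\beta$ are nested.

\begin{theorem}[Sharp BvM theorem]\label{sharp}
Grant Assumption \ref{cases}.
\begin{enumerate}
\item If $\beta+\mu>\gamma+1/2$, the BvM theorem holds for every sequence $(\alpha_n)$.
\item Suppose that $\beta+\mu\le\gamma+1/2$, and that (P) holds or $\beta>1/2$. Then there are $w_0\in\cB^\beta$ and $a\in\cB^\mu$ for which it fails, even in the weak sense, for every sequence $(\alpha_n)$.
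\end{enumerate}
\end{theorem}

\begin{corollary}\label{holder}
Let $\beta,\mu,\gamma>0$, let $W$ be the Mat\'ern process, and let $\log f_0\in C^\beta$ and $a\in C^\mu$. If $\beta+\mu>\gamma+1/2$, the BvM theorem holds.
\end{corollary}

Thus smoothness of the truth can compensate for any roughness of the functional. Indicators of intervals lie in $B^{1/2}_{2,\infty}$, so Theorem \ref{sharp} also covers the distribution function at a point under the Mat\'ern prior, whenever $\beta>\gamma$. Condition \eqref{old} never covers this functional.

For an arbitrary prior with $\gamma>1/4$, and for $\beta>1/2$, case (G) gives the BvM theorem when
\[
\beta\wedge2\gamma+\mu>\gamma+1/2 .
\]
If $\gamma\ge1/2$, this is the white noise condition. If $\gamma<1/2$, it is strictly stronger, and the next result shows that it cannot be relaxed.

\begin{proposition}[A variance-induced bias]\label{counter}
Let $\gamma>1/4$ and $0<\mu<1$. There are a prior satisfying Assumption \ref{prior}, with $|\cdot|$ equivalent to the seminorm of Example \ref{periodic}, and a periodic $a\in C^\mu$, such that for $f_0\equiv1$,
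\[
\bar\psi-\hat\psi=B_N(1+o_P(1))+o_P(n^{-1/2}),
\]
where $B_N\asymp N^{-(2\gamma+\mu)/(2\gamma+1)}$ is deterministic. In particular, the BvM theorem fails if $\gamma+\mu\le1/2$.
\end{proposition}

Here $w_0=0$, so the conjugate bias \eqref{conj} vanishes. Two priors with the same RKHS can therefore differ as to the validity of \eqref{bvm}.

\section{Efficient Confidence Intervals from $\alpha_n$-Posteriors}\label{ssets}

Fix $\delta\in(0,1)$, and let $\mathcal I_{\alpha_n}$ be the interval between the $\delta/2$ and $1-\delta/2$ quantiles of $\mathcal L_{\alpha_n}(\psi)$. The shift-and-rescale set of \citet{LTCR}, centred at the posterior mean, is
\[
\mathcal J_{\alpha_n}=\bar\psi+\sqrt{\alpha_n}\,(\mathcal I_{\alpha_n}-\bar\psi).
\]
Let $z$ be the $1-\delta/2$ quantile of $\cN(0,1)$. We call $\mathcal J_{\alpha_n}$ \emph{efficient} if its length is $2z\sqrt{V_0/n}\,(1+o_P(1))$ and its coverage of $\psi(f_0)$ tends to $1-\delta$.

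\begin{theorem}\label{sets}
Under Assumption \ref{cases}, $\mathcal J_{\alpha_n}$ always has the efficient length. It is efficient under the following conditions:
\begin{enumerate}
\item $\sqrt n\,\alpha_n\to\infty$, when $\beta+\mu>1+2\gamma$;
\item $\sqrt n\,\alpha_n/\log n\to\infty$, when $\beta+\mu=1+2\gamma$;
\item $n^{1-\frac{1+2\gamma}{2(\beta+\mu)}}\alpha_n\to\infty$, when $\beta+\mu<1+2\gamma$.
\end{enumerate}
If (P) holds or $\beta>1/2$, there are $w_0\in\cB^\beta$ and $a\in\cB^\mu$ for which the condition is also necessary.
\end{theorem}

These are the three conditions found for white noise in Proposition 3.2 of \citet{LTCR}. Theorem \ref{sets} thus proves, for our priors, the behaviour suggested by their density estimation experiment.

\section{Expansion of the Fractional Posterior Mean}\label{smean}

Put $J=N^{1/(2s)}$, so that $J/N=J^{-2\gamma}$. Let $L$ be the self-adjoint operator on $L^2$ with $Le_0=0$ and $Le_k=L_ke_k$, where $L_k=1/(N\lambda_k)\asymp(k/J)^{2s}$. Identifying $f_0$ with a multiplication operator, define
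\[
R=L(L+1)^{-1},\qquad T=L(L+f_0)^{-1}f_0,\qquad b_N=\ip a{Tw_0}.
\]
The conjugate bias \eqref{conj} is $-\ip a{Rw_0}$, and $T$ is the analogue of $R$ for Fisher information $f_0$. Let
\[
\eps_N(\theta)=\begin{cases}J^{-\theta},&0<\theta<2s,\\J^{-2s}\log J,&\theta=2s,\\J^{-2s},&\theta>2s.\end{cases}
\]

\begin{theorem}\label{mean}
Under Assumption \ref{cases}, $E_{\alpha_n}\|f-f_0\|_\infty=o_P(1)$, $|b_N|\lesssim\eps_N(\beta+\mu)$, and
\[
\bar\psi-\hat\psi=-b_N+o_P\big(n^{-1/2}+\eps_N(\beta+\mu)\big).
\]
If (P) holds or $\beta>1/2$, there are $w_0\in\cB^\beta$ and $a\in\cB^\mu$ with $b_N\asymp\eps_N(\beta+\mu)$.
\end{theorem}

In case (P) the extremal pair consists of Weierstrass functions, so our conditions are also sharp on the H\"older--Zygmund scale. The main step is the following.

\begin{proposition}\label{kappa}
Under Assumption \ref{cases}, there are deterministic functions $\kappa=\kappa_n$ with $\|\kappa\|_\infty\lesssim J^{-2\gamma}$ such that
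\[
\bar\psi-\hat\psi=-\ip a{T(w_0-\kappa)}+o\big(\|Ra\|_2\|R(w_0-\kappa)\|_2\big)+o_P(n^{-1/2})+O_P(N^{-2}).
\]
\end{proposition}

To leading order, $\kappa(x)$ is half the variance of $\log f(x)$. Since $T$ suppresses frequencies well below $J$, the effect of $\kappa$ depends on how much it oscillates. For stationary priors, translating $f_0$ translates $\kappa$. We show that $\kappa$ depends on $f_0$ in a Lipschitz way with a small constant, so that it inherits smoothness from $f_0$. In Proposition \ref{counter}, by contrast, $\kappa$ oscillates at frequency $J$.

Some cases remain outside our results. For non-periodic priors with $\beta\le1/2$, we do not prove necessity of the thresholds, and Theorems \ref{sets} and \ref{mean} apply only in case (M). We also do not treat the posterior median as a centre, or dimensions above one.

\appendix
\section{Proofs of Main Results}

\subsection{General BvM results}

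\begin{proof}[Proof of Theorem \ref{general}]
Apply Lemma \ref{BL} with $U=-\alpha_n\ell_n$, so that $D^2U=NI_\eta$. Put $X=\sqrt N(\psi-\bar\psi)$ and $S=N^{-1/2}(DU[h]+\hat h)$. Both have posterior mean zero. The derivative of $\sqrt N\psi-N^{-1/2}DU[h]$ is $\sqrt N(D\psi-I_\eta(h,\cdot))$. By parts (ii) and (iii) of the lemma, $(E_{\alpha_n}(X-S)^2)^{1/2}$ is therefore at most the expression in braces in the theorem.

For continuous $\varphi:\R\to[0,1]$, Stein's equation $Vg'(x)-xg(x)=\varphi(x)-\int\varphi\,d\cN(0,V)$ has a $C^1$ solution with $\|g\|_\infty\le\sqrt{\pi/(2V)}$ and $\|g'\|_\infty\le2/V$ \citep[Theorem 3.3.1]{NP}. Part (i) of the lemma gives $E_{\alpha_n}[g(X)S]=E_{\alpha_n}[g'(X)D\psi[h]]$. Hence
\[
E_{\alpha_n}[Vg'(X)-Xg(X)]=E_{\alpha_n}\big[g'(X)(V-D\psi[h])\big]+E_{\alpha_n}[g(X)(S-X)].
\]
Taking the supremum over $\varphi$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shape}]
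Assumption \ref{concave} holds on $C[0,1]$, with $I_w(h,k)=\Cov_f(h,k)$ and $D\psi(w)[k]=\Cov_f(a,k)$. Thus $\|D\psi-I_w(h,\cdot)\|_w^2\le\Var_f(a-h)$. For fixed $h\in\HH$, the bound of Theorem \ref{general} is at most
\[
C\big\{|\Cov_{f_0}(a,h)-V_0|+\Var_{f_0}(a-h)^{1/2}\big\}+o_P(1).
\]
The first term can be made arbitrarily small by the choice of $h$. The equivalences follow because the two centred posteriors differ by the translation $\sqrt N(\bar\psi-\hat\psi)$.
\end{proof}

\subsection{A strongly log-concave surrogate}

From here on, Assumption \ref{cases} holds, $\alpha=\alpha_n$, and $n$ is large. Put $\|h\|_E^2=\|h\|_2^2+N^{-1}|h|^2$, with dual norm $\|\cdot\|_{E^*}$. Let $[h]_\vartheta$ be the H\"older seminorm of order $\vartheta=\gamma\wedge\frac12$. The Sobolev interpolation inequalities give
\begin{equation}\label{sob}
\|h\|_\infty+K^{-\vartheta}[h]_\vartheta\lesssim K^{1/2}\big(\|h\|_2+K^{-s}|h|\big),\qquad h\in\KK,\ K\ge1.
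\end{equation}
For $K=J$, the right side is of order $J^{1/2}\|h\|_E$.

Let $\Lambda$ be the law of $c+W$ when $c$ has Lebesgue measure on $\R$, and define
\[
\nu^*(dv)\propto\exp\Big\{\alpha\sum_iv(Y_i)-N\int e^v\Big\}\Lambda(dv).
\]
Change variables from $c$ to $\int e^v$. Under $\nu^*$, this integral is Gamma distributed with mean one and is independent of $e^v/\int e^v$, whose law is the $\alpha_n$-posterior. Hence $E_{\alpha_n}f=E_{\nu^*}e^v$. This is the classical Poisson transform; see \citet{BC}.

Next we convexify, borrowing the idea of a surrogate posterior from \citet{NW}. Fix $\phi\in C^4(\R)$ with $\phi(t)=e^t$ for $|t|\le\|w_0\|_\infty+1$, with $\phi''$ bounded away from zero, and with $\phi'',\phi''',\phi''''$ bounded. For any finite list of points $y=(y_i)$, let
\[
\nu_y(dv)\propto\exp\Big\{\alpha\sum_iv(y_i)-N\int\phi(v)\Big\}\Lambda(dv).
\]
Apply Lemma \ref{BL} to the law of $Z_0+W-\int W$, with $Z_0$ an independent standard normal, and to $U=N\int\phi(v)-\alpha\sum v(y_i)-\frac12(\int v)^2$. This $U$ is convex for large $N$. For $\nu=\nu_y$, $F\in C^1_{\exp}$ and $h\in\KK$, we get
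\begin{gather}
\sigma_F^2:=N\Var_\nu F\lesssim E_\nu\|DF\|_{E^*}^2,\label{var}\\
E_\nu[FS_h]=N^{-1}E_\nu DF[h],\qquad S_h=\ip{Lh}v+\ip h{\phi'(v)}-\frac1n\sum_ih(y_i).\label{ibp}
\end{gather}
Here $\ip{Lh}v=\sum_{k\ge1}L_kh_kv_k$. If $DF[k]=\ip gk$, then $\|DF\|_{E^*}\le\|g\|_2$.

For a continuous linear $F$, \eqref{var} also holds for each tilted measure proportional to $e^{tF}\nu$. Integrating twice in $t$ gives
\begin{equation}\label{subg}
\log E_\nu e^{t(F-E_\nu F)}\lesssim t^2\|F\|_{E^*}^2/N.
\end{equation}
By \eqref{sob}, $\xi(x)=v(x)-E_\nu v(x)$ is therefore sub-Gaussian at scale $J^{-\gamma}$, uniformly in $x$ and $y$.

The effect of adding an observation at $x$ is measured by
\[
\cD_F(x)=n\big(E_{\nu_{(y,x)}}F-E_{\nu_y}F\big).
\]

\begin{lemma}\label{addone}
Uniformly in $y$ and $F\in C^1_{\exp}$,
\[
\|\cD_F\|_2\lesssim\sigma_F,\qquad\|\cD_F\|_\infty\lesssim J^{1/2}\sigma_F,\qquad\big\|\cD_F-N\Cov_\nu(F,v(\cdot))\big\|_2\lesssim J^{-\gamma}\sigma_F.
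\]
\end{lemma}

\begin{proof}
We have $\cD_F(x)=n\Cov_\nu(F,G_x)$, where $G_x=e^{\alpha\xi(x)}/E_\nu e^{\alpha\xi(x)}$. By \eqref{subg}, $E_\nu(G_x-1)^2\lesssim\alpha^2J^{-2\gamma}$. The Cauchy--Schwarz inequality gives the second bound.

For $g\in L^2$, the $L^2$-gradient of $\int g(x)G_x\,dx$ is $\alpha gG$. So \eqref{var} gives
\[
|\ip g{\cD_F}|\lesssim n\cdot N^{-1/2}\sigma_F\cdot N^{-1/2}\alpha\|g\|_2=\sigma_F\|g\|_2,
\]
which is the first bound. For the third, argue in the same way with $\int g(x)(G_x-\alpha v(x))\,dx$, whose gradient is $\alpha g(G-1)$.
\end{proof}

Now let the data be i.i.d.\ from a bounded density $f_1$, and let $\nu=\nu_Y$. A prime means that $\nu_Y$ is replaced by $\nu_{(Y_2,\dots,Y_n)}$. We write $E$ for expectation over the data, $\bE=EE_\nu$ and $\bE'=EE_{\nu'}$. Define
\[
m=\bE v,\qquad\zeta=v-m,\qquad r=\bE\phi'(v)-\phi'(m).
\]

\begin{lemma}\label{moments}
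The following hold, with constants that depend on $f_1$ only through $\|f_1\|_\infty$.
\begin{enumerate}
\item[(a)] $\Var(E_\nu F)\lesssim n^{-1}E\sigma_F'^{\,2}$.
\item[(b)] For fixed $p>1/\vartheta$, uniformly in $x$,
\[
\bE|\zeta(x)|^p\lesssim J^{-p\gamma},\qquad\bE\|\zeta\|_\infty^p\lesssim J^{1-p\gamma},\qquad|\bE'\zeta(x)|+\bE'\zeta(x)^2\lesssim J^{-2\gamma}.
\]
\item[(c)] $Lm+\phi'(m)+r=f_1$, and $\|r\|_\infty\lesssim J^{-2\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E_\nu F=E_{\nu'}F+\cD'_F(Y_1)/n$, part (a) follows from the Efron--Stein inequality and Lemma \ref{addone}.

For (b), let $F$ be linear and consider the Doob martingale of $E_\nu F$. By Lemma \ref{addone}, its increments are $O(J^{1/2}n^{-1}\|F\|_{E^*})$, and their conditional variances sum to $O(n^{-1}\|F\|_{E^*}^2)$. The inequality of \citet[Theorem 21.1]{Bu} bounds the $L^p$-norm of a martingale by a constant times the sum of the $L^p$-norms of its conditional square function and of its largest increment. Since $J\le N\le n$, this and \eqref{subg} give
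\[
(\bE|F(\zeta)|^p)^{1/p}\lesssim N^{-1/2}\|F\|_{E^*}.
\]
By \eqref{sob}, the $L^p$-norms of $\zeta(x)$ and $\zeta(x)-\zeta(x')$ are then $O(J^{-\gamma})$ and $O(J^{-\gamma}(J|x-x'|)^\vartheta)$. Kolmogorov's criterion, applied on each of $\lceil J\rceil$ equal subintervals, gives the supremum bound. Lemma \ref{addone} also gives $|E_\nu v(x)-E_{\nu'}v(x)|\lesssim J/n\le J^{-2\gamma}$, which yields the primed bounds.

For (c), take $F=1$ and $h=e_k$ in \eqref{ibp}, and average over the data. The resulting identities show that $m$ is in the domain of $L$ and solves the equation. Taylor's formula and $\bE\zeta=0$ give $|r|\lesssim\bE\zeta^2$.
\end{proof}

\subsection{Supremum norm localisation}

Unless stated otherwise, we now take $f_1=f_0$.

\begin{lemma}\label{local}
We have $\|m-w_0\|_\infty\to0$.
\end{lemma}

\begin{proof}
Let $h$ be a finite combination of the $e_k$. Since $f_0=\phi'(w_0)$, Lemma \ref{moments}(c) gives
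\[
(L+q)(m-h)=\phi'(w_0)-\phi'(h)-Lh-r,\qquad q=\int_0^1\phi''(h+t(m-h))\,dt,
\]
and $q$ lies between two fixed positive constants.

In case (G), take $h=\sum_{k\le J}w_{0,k}e_k$. Summing over dyadic blocks and using \eqref{sob}, we get $\|w_0-h\|_2+\|Lh\|_2\lesssim J^{-\beta}$ and $\|w_0-h\|_\infty\lesssim J^{1/2-\beta}$. Testing the equation against $m-h$ gives $\|m-h\|_E\lesssim J^{-\beta}+J^{-2\gamma}$. Hence $\|m-w_0\|_\infty\lesssim J^{1/2-\beta}\to0$.

In cases (P) and (M), fix $h$ with $\|h-w_0\|_\infty\le\epsilon$. Then $\|Lh\|_\infty=O(1/N)$, and Lemma \ref{resolvent} gives $\limsup\|m-w_0\|_\infty\lesssim\epsilon$. Let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{transfer}
We have $\|E_{\alpha_n}f-E_\nu\phi'(v)\|_\infty=O_P(N^{-2})$ and $E_{\alpha_n}\|f-f_0\|_\infty=o_P(1)$.
\end{lemma}

\begin{proof}
Write $d(v)=\|v-w_0\|_\infty$ and $\epsilon=E_\nu[(1+d)1\{d>1/5\}]$. Lemmas \ref{moments}(b) and \ref{local}, with $p$ large, give $\bE d\to0$ and $E\epsilon=O(N^{-2})$. We work on the event $\{\epsilon\le1/100\}$.

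The measures $\nu^*$ and $\nu$ are proportional on $\{d\le1\}$. Therefore
\[
\nu^*(1/5<d\le1)\le2\epsilon\,\nu^*(d\le1/5).
\]
For $t\ge1$ and $\lambda=2/(5t)$, the triangle inequality gives
\[
\lambda\{t<d\le2t\}+(1-\lambda)\{d\le1/5\}\subset\{1/5<d\le1\}.
\]
The measure $\nu^*$ is log-concave, that is, $\nu^*(\lambda A+(1-\lambda)B)\ge\nu^*(A)^\lambda\nu^*(B)^{1-\lambda}$ \citep{Bo}. It follows that $\nu^*(t<d\le2t)\le(2\epsilon)^{5t/2}$. Summing over $t=1,2,4,\dots$ gives $E_{\nu^*}[e^{2d}1\{d>1\}]\lesssim\epsilon$.

On $\{d\le1\}$ we have $\phi'(v)=e^v$. So $E_{\nu^*}e^v$ and $E_\nu\phi'(v)$ are both within $O(\epsilon)$ of $E_\nu[e^v\mid d\le1]$, uniformly in $x$. This proves the first claim. The second follows from $\|e^v/\int e^v-f_0\|_\infty\lesssim e^{2d}-1$.
\end{proof}

\subsection{Expansion of the posterior mean}

\begin{proof}[Proof of Proposition \ref{kappa}]
Let $H_b=\ip b{\phi'(v)}$, so that $\sigma_{H_b}\lesssim\|b\|_2$, and let $\Delta=E_\nu H_a-\hat\psi$. By Lemma \ref{transfer}, $\bar\psi-\hat\psi=\Delta+O_P(N^{-2})$.

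\emph{Fluctuations.} The Efron--Stein inequality gives $n\Var\Delta\lesssim E\|\cD'_{H_a}-a\|_2^2$. Fix a finite combination $h$ of the $e_k$. By \eqref{ibp} with $F=v(x)$,
\[
N\Cov_{\nu'}(H_h,v(x))=h(x)-N\Cov_{\nu'}(\ip{Lh}v,v(x)).
\]
By \eqref{var} and duality, the last term has $L^2$-norm $O(\|Lh\|_2)$. Lemma \ref{addone} now gives
\[
\|\cD'_{H_a}-a\|_2\lesssim\|a-h\|_2+J^{-\gamma}\|h\|_2+\|Lh\|_2 .
\]
Let $n\to\infty$ and then $h\to a$. This shows that $\Delta=E\Delta+o_P(n^{-1/2})$.

\emph{Bias.} Lemma \ref{moments}(c) gives $E\Delta=-\ip a{Lm}$. By Lemma \ref{local}, $\phi'(m)=e^m$ for large $n$. Define
\begin{equation}\label{defk}
\kappa=\log(1+re^{-m}),\qquad u=m+\kappa-w_0,\qquad p=e^u-1-u.
\end{equation}
Then $\|\kappa\|_\infty\lesssim J^{-2\gamma}$ and $\|u\|_\infty\to0$. The equation for $m$ reads $Lm=-f_0(e^u-1)$. It implies $\|p\|_2=o(\|Lm\|_2)$, and it can be rewritten as $(L+f_0)m=f_0(w_0-\kappa-p)$. Hence
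\[
Lm=T(w_0-\kappa)-Tp .
\]
By Lemma \ref{T}, $T$ is uniformly bounded, so the last term can be absorbed: $\|Lm\|_2\lesssim\|R(w_0-\kappa)\|_2$. Finally, $|\ip a{Tp}|\le\|Ta\|_2\|p\|_2=o(\|Ra\|_2\|R(w_0-\kappa)\|_2)$.
\end{proof}

The next two lemmas show that $\kappa$ is smooth when the prior is stationary. Both use the following consequence of \eqref{defk}:
\begin{equation}\label{chain}
|\kappa(x)-\kappa(x')|\lesssim|r(x)-r(x')|+J^{-2\gamma}|m(x)-m(x')|.
\end{equation}
They also use the fact that, for $0<\theta<1$, the space $B^\theta_{2,\infty}$ consists of the functions whose $L^2$-modulus of continuity is $O(t^\theta)$.

\begin{lemma}\label{smoothP}
In case (P), $\|\kappa\|_{\cB^\theta}\lesssim J^{-2\gamma}$ for every $\theta\in(0,1)$ with $\theta\le\beta$.
\end{lemma}

\begin{proof}
We work on the circle. Fix $t>0$ and let $g=f_0(\cdot+t)-f_0$, so that $\|g\|_2\lesssim t^\theta$. For $\tau\in[0,1]$, draw the data from $f_0+\tau g$, and denote $\tau$-derivatives by dots. By stationarity, the values of $(m,r)$ at $\tau=1$ are the translates by $t$ of those at $\tau=0$. Differentiating the product density and using $\int g=0$, we find for any fixed $F$ that
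\begin{equation}\label{deriv}
\frac d{d\tau}\bE F=E\ip g{\cD_F'}.
\end{equation}
Taking $F=\ip bv$ and using Lemma \ref{addone} gives $\|\dot m\|_2\lesssim\|g\|_2$.

Now freeze $q=\phi''(m)$ at the current value of $\tau$, and put $F_b=\ip b{\phi'(v)-qv}$. Then $\ip b{\dot r}=E\ip g{\cD'_{F_b}}$. The gradient of $F_b$ is $b(\phi''(v)-\phi''(m))$, so \eqref{var} and Lemma \ref{moments}(b) give
\begin{equation}\label{small}
E\sigma_{F_b}'^{\,2}\lesssim\int b^2\,\bE'\zeta^2\lesssim J^{-2\gamma}\|b\|_2^2.
\end{equation}
By the third bound of Lemma \ref{addone},
\[
\ip b{\dot r}=E\big[N\Cov_{\nu'}(F_b,\ip gv)\big]+O(J^{-2\gamma}\|b\|_2\|g\|_2).
\]
The Cauchy--Schwarz inequality would bound the main term only by a multiple of $J^{-\gamma}$. To gain a second factor, we integrate by parts, in the spirit of \citet{HS}. Let $h=(L+q)^{-1}g$, so that $\|h\|_2\lesssim\|g\|_2$. Up to a term not depending on $v$, we have $S_h=\ip gv+F_h$. Hence \eqref{ibp} gives
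\[
E\big[N\Cov_{\nu'}(F_b,\ip gv)\big]=\int bh\,\bE'[\phi''(v)-\phi''(m)]-E\big[N\Cov_{\nu'}(F_b,F_h)\big].
\]
Both terms are $O(J^{-2\gamma}\|b\|_2\|g\|_2)$. For the first, use $|\bE'[\phi''(v)-\phi''(m)]|\lesssim|\bE'\zeta|+\bE'\zeta^2$. For the second, apply \eqref{small} to $F_b$ and to $F_h$.

Thus $\|\dot r\|_2\lesssim J^{-2\gamma}t^\theta$. Integrate over $\tau$ and apply \eqref{chain}.
\end{proof}

\begin{lemma}\label{smoothM}
In case (M), $\|\kappa\|_{\cB^\theta}\lesssim J^{-\gamma}$ for $\theta=\beta\wedge\frac12$.
\end{lemma}

\begin{proof}
Here the observation window has to move together with the density. Fix $t\in(0,1/2]$, let $\Omega=[0,1+t]$ and $I=[t,1]$, and extend $f_0$ by zero. For $\tau\in[0,1]$, put
\[
\chi=(1-\tau)1_{[0,1]}+\tau1_{[t,1+t]},\qquad f^\tau=(1-\tau)f_0+\tau f_0(\cdot-t).
\]
Define $\nu_y$ using the Mat\'ern process on $\Omega$, with $\int\chi\phi(v)$ in place of $\int\phi(v)$, and draw the data from $f^\tau$. By stationarity, on $I$ the pair $(m,r)$ is the original one at $\tau=0$ and its translate by $t$ at $\tau=1$. All bounds below are uniform in $t$ and in $\tau\in(0,1)$.

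\emph{Moments.} Let $|\cdot|_\Omega$ be the seminorm defined in Lemma \ref{resolvent}. As before, Lemma \ref{BL} gives \eqref{var}--\eqref{subg}, now with $\|h\|_E^2=\int\chi h^2+N^{-1}|h|_\Omega^2$ and with the weight $\chi$ in the middle term of $S_h$. (To apply it, use the mean of $v$ over $I$ in place of $\int v$.) If $DF[k]=\int gk$, then $\|DF\|_{E^*}\le\|g/\sqrt\chi\|_2$.

Since $\chi=1$ on $I$, Sobolev's inequalities give $|h(x)|\lesssim J^{1/2}\|h\|_E$ on $I$ and $|h(x)|\lesssim N^{1/2}\|h\|_E$ on $\Omega$. So $\xi(x)$ is sub-Gaussian at scale $J^{-\gamma}$ on $I$, and at scale $1$ on $\Omega$. The proof of Lemma \ref{addone} then gives
\begin{equation}\label{weighted}
\Big|\int g\,\cD_F\Big|\lesssim\sigma_F\|g/\sqrt\chi\|_2,\qquad\|\cD_F\|_\infty\lesssim N^{1/2}\sigma_F.
\end{equation}
The first bound means that $\int\chi\cD_F^2\lesssim\sigma_F^2$. As $f^\tau\lesssim\chi$, Lemma \ref{moments}(a) remains valid. Combining it with the second bound in \eqref{weighted},
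\[
\bE\zeta(x)^2+\bE'\zeta(x)^2\lesssim J^{-2\gamma}\ \text{ on }I,\qquad\bE\zeta(x)^2\lesssim1\ \text{ on }\Omega .
\]
In particular, $\|r\|_\infty\lesssim1$. Write $\phi'(m)=\phi'(0)+qm$, where $q$ lies between two fixed positive constants. By \eqref{ibp} with $F=1$, the function $m$ minimises $N^{-1}|u|_\Omega^2+\int\chi(qu^2-2Qu)$, where $Q=f^\tau/\chi-r-\phi'(0)$ is bounded. Lemma \ref{resolvent} gives $\|m\|_\infty\lesssim1$. Hence $\bE\phi'(v(x))^2\lesssim1$ on $\Omega$.

\emph{Derivatives.} Formula \eqref{deriv} becomes
\[
\frac d{d\tau}\bE F=E\int\dot f^\tau\cD_F'-E\big[N\Cov_\nu(F,G)\big],\qquad G=\int\dot\chi\,\phi(v).
\]
On $I$ we have $\dot\chi=0$ and $\|\dot f^\tau\|_{L^2(I)}\lesssim t^\theta$. The rest of $\Omega$ has length $2t$, and there $\chi\ge\tau(1-\tau)$. Therefore
\[
\|\dot f^\tau/\sqrt\chi\|_2^2+E\sigma_G^2\lesssim\frac{t^{2\theta}}{\tau(1-\tau)},
\]
and so
\[
\Big|\frac d{d\tau}\bE F\Big|\lesssim\frac{t^\theta}{\sqrt{\tau(1-\tau)}}\big(E\sigma_F^2+E\sigma_F'^{\,2}\big)^{1/2}.
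\]
Let $b$ be supported in $I$. The last factor is $O(\|b\|_2)$ for $F=\ip bv$. For the functional $F_b$ of the previous proof it is $O(J^{-\gamma}\|b\|_2)$, as in \eqref{small}. The singularities in $\tau$ are integrable. Hence the original $m$ and $r$ satisfy
\[
\|m-m(\cdot-t)\|_{L^2(I)}\lesssim t^\theta,\qquad\|r-r(\cdot-t)\|_{L^2(I)}\lesssim J^{-\gamma}t^\theta .
\]
The claim follows from \eqref{chain} and $\|\kappa\|_\infty\lesssim J^{-2\gamma}$, since $\theta<s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
Consistency is part of Lemma \ref{transfer}, and the bound on $b_N$ is in Lemma \ref{T}. Note that $\eps_N(\beta+\mu)\gtrsim1/N$. By Proposition \ref{kappa} and Lemma \ref{T}, the expansion follows once we show that
\[
A_N:=|\ip a{T\kappa}|+\|Ra\|_2\|R\kappa\|_2=o(\eps_N(\beta+\mu)).
\]
We use the inequality $\eps_N(x)\lesssim J^{y-x}(\log J)\,\eps_N(y)$, valid for $0<x\le y$.
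\begin{itemize}
\item In case (G), $A_N\lesssim J^{-2\gamma}\eps_N(\mu)$, and $\beta<2\gamma$.
\item In case (M), Lemma \ref{smoothM} gives $A_N\lesssim J^{-\gamma}\eps_N(\theta+\mu)$, and $\beta-\theta<\gamma$.
\item In case (P), Lemma \ref{smoothP} gives $A_N\lesssim J^{-2\gamma}\eps_N(\theta+\mu)$. If $\beta<1$, take $\theta=\beta$. Otherwise take $\theta<1$ with $\theta+\mu>1$, which gives $A_N=o(J^{-2\gamma-1})=o(1/N)$.
\end{itemize}

For the lower bound, let
\[
w=\sum_{j\ge1}2^{-j\beta}e_{2^j-1},\qquad a=\sum_{j\ge1}2^{-j\mu}e_{2^j-1}.
\]
The first series converges uniformly in case (P). It also does so if $\beta>1/2$, because $\|e_k\|_\infty\lesssim k^{1/2}$ by \eqref{sob}. We have
\[
\ip a{Rw}\asymp\sum_j2^{-j(\beta+\mu)}\big(1\wedge(2^j/J)^{2s}\big)\asymp\eps_N(\beta+\mu).
\]
Take $w_0=cw-\log\int e^{cw}$. Lemma \ref{T} gives $b_N=c\ip a{Rw}+O(c^2\eps_N(\beta+\mu))$, so a small fixed $c>0$ works.
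\end{proof}

\subsection{Bernstein--von Mises results and credible regions}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{mean}, Corollary \ref{shape} applies, and
\[
\sqrt N(\bar\psi-\hat\psi)=-\sqrt Nb_N+o_P\big(1+\sqrt N\eps_N(\beta+\mu)\big).
\]
If $\beta+\mu>s$, then $\sqrt N\eps_N(\beta+\mu)\to0$. Otherwise this quantity is at least $1$, and we use the extremal pair of Theorem \ref{mean}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{holder}]
Decreasing the indices if necessary, assume that $\beta,\mu<s<\beta+\mu$. If $\gamma\le1/2$, we are in case (M). If $\gamma>1/2$ and $\beta>1/2$, we are in case (G), since $s<2\gamma$. If $\beta\le1/2<\gamma$, then \eqref{old} holds. For the Mat\'ern prior, the weak version of \eqref{bvm} under \eqref{old} is given by Theorem 2.10 and the proof of Corollary 2.11 in \citet{LTCR}. Corollary \ref{shape} upgrades it to total variation.
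\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
By Corollary \ref{shape}, the endpoints of $\mathcal J_{\alpha_n}$ are $\bar\psi\pm z\sqrt{V_0/n}+o_P(n^{-1/2})$. Each of the three conditions is equivalent, in its range, to $\sqrt n\,\eps_N(\beta+\mu)\to0$. If this holds, Theorem \ref{mean} and the central limit theorem for $\hat\psi$ give coverage tending to $1-\delta$.

If it fails, take the extremal pair and a subsequence along which $\sqrt{n/V_0}\,b_N\to t\in(0,\infty]$. Along it, the coverage tends to $P(|\cN(t,1)|\le z)<1-\delta$, read as $0$ when $t=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
\emph{The prior.} For $j\ge0$, let $\cV_j$ be the span of the sines and cosines of frequency $k$, $2^j\le k<2^{j+1}$. On $\cV_0$, use the Fourier basis with variance one. For $j\ge1$, put $K_j=3\cdot2^j-1$ and pair each frequency $k$ in the block with $k'=K_j-k\ne k$. For each unordered pair and each sign, take the two functions
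\[
\cos(2\pi kx)\pm\cos(2\pi k'x),\qquad\sin(2\pi kx)\mp\sin(2\pi k'x).
\]
Together these form an orthonormal basis of $\cV_j$. Give variance $2\cdot2^{-2js}$ to the functions with the upper sign, and $2^{-2js}$ to the others. The squares of the functions with a given sign sum to $2^j(1\pm\cos(2\pi K_jx))$.

Assumption \ref{prior} holds. With $w_0=0$ we are in case (G), for any $\beta\in(1/2,2\gamma)$, and $T=R$. Let $a=\sum_{j\ge1}2^{-j\mu}\cos(2\pi K_j\,\cdot)$. This lacunary series belongs to $C^\mu$ and to $\cB^\mu$. Since $\|Ra\|_2\lesssim J^{-\mu}$ and $\|\kappa\|_\infty\lesssim J^{-2\gamma}$, by Proposition \ref{kappa} it suffices to prove that
\[
B_N:=\ip a{R\kappa}\gtrsim J^{-2\gamma-\mu}.
\]

\emph{The variance profile.} By \eqref{defk}, Taylor's formula and Lemma \ref{moments}(b), $\kappa=\frac12\bE\zeta^2+O(J^{-3\gamma})$ uniformly. Fix $x$ and let $h=\sum_{k\ge0}e_k(x)e_k/(1+L_k)$, with $L_0=0$. This function represents evaluation at $x$ in the inner product of $\|\cdot\|_E$. Thus $\|h\|_E^2=h(x)\lesssim J$, and
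\[
v(x)=S_h+\frac1n\sum_ih(Y_i)-F,\qquad F=\ip h{\phi'(v)-v}.
\]
By Lemmas \ref{moments} and \ref{local}, $\bE v(\cdot)^2$ and $\bE'v(\cdot)^2$ tend to zero uniformly. Since $\phi''(0)=1$, \eqref{var} and Lemma \ref{moments}(a) show that $F$ has variance $o(J/N)$ under $\bE$. By \eqref{ibp}, $E_\nu S_h=0$ and $\bE S_h^2=h(x)/N+o(J/N)$. The first two terms of $v(x)$ are therefore uncorrelated, and the second has variance $(\|h\|_2^2-1)/n$. Hence, uniformly in $x$,
\[
\bE\zeta(x)^2=\frac1N\sum_{k\ge1}g(L_k)e_k(x)^2+o(J^{-2\gamma}),\qquad g(t)=\frac1{1+t}+\frac{\alpha}{(1+t)^2}.
\]
With $t_j=(2^j/J)^{2s}$, this gives
\[
\kappa=\text{const}+\sum_{j\ge1}c_j\cos(2\pi K_j\,\cdot)+o(J^{-2\gamma}),\qquad c_j=\frac{2^j}{2N}\big(g(t_j/2)-g(t_j)\big)\ge0 .
\]

\emph{Conclusion.} The function $\cos(2\pi K_j\,\cdot)$ lies in $\cV_{j+1}$. The operator $R$ preserves this space and has eigenvalues of order $1\wedge t_j$ on it. So the series contributes a sum of nonnegative terms to $\ip a{R\kappa}$. The term with $J\le2^j<2J$ has $c_j\gtrsim J^{-2\gamma}$ and is of order $J^{-2\gamma-\mu}$. The remainder contributes $o(J^{-2\gamma})\|Ra\|_2=o(J^{-2\gamma-\mu})$.

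If $\gamma+\mu\le1/2$, then $\sqrt NB_N\gtrsim1$, and Corollary \ref{shape} shows that the BvM theorem fails.
\end{proof}

\section{Ancillary Results}

\begin{lemma}\label{BL}
Let $\Gamma$ be a centred Gaussian measure on $\mathbb B$ with RKHS $\HH$, and let $\hat h$ be the Paley--Wiener functional of $h\in\HH$. Let $U\in C^2_{\exp}$ be convex, and let $\nu\propto e^{-U}\Gamma$. For $F\in C^1_{\exp}$ and $h\in\HH$:
\begin{enumerate}
\item[(i)] $E_\nu[F\,(DU[h]+\hat h)]=E_\nu DF[h]$;
\item[(ii)] $\Var_\nu F\le E_\nu\sup_{0\ne k\in\HH}DF[k]^2/(D^2U[k,k]+\|k\|_\HH^2)$;
\item[(iii)] $\Var_\nu\hat h\le\|h\|_\HH^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, $e^{-U}\le Ce^{C\|\eta\|}$, so Fernique's theorem gives all the integrability we need. Part (i) follows by differentiating the Cameron--Martin formula for $Fe^{-U}$.

In finite dimensions, (ii) is Theorem 4.1 of \citet{BL}. Apply it to the partial sums $W_K$ of a Karhunen--Lo\`eve series for $\Gamma$, and enlarge the supremum to all of $\HH$. This supremum is continuous in $\eta$ and is at most $C\|DF(\eta)\|^2$. Moreover, $W_K$ converges almost surely in $\mathbb B$, and $\sup_K\|W_K\|$ has all exponential moments by L\'evy's inequality. Dominated convergence gives (ii).

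If $\hat h$ is a continuous linear form, (iii) is a special case of (ii). The general case follows by approximation in $L^4(\Gamma)$.
\end{proof}

\begin{lemma}\label{T}
The operator $T$ is self-adjoint, $\|T\|\le\|f_0\|_\infty$, and
\[
\|Tw\|_2\lesssim\|Rw\|_2,\qquad|\ip a{(T-R)w}|\lesssim\|f_0-1\|_\infty\|Ra\|_2\|Rw\|_2,
\]
with constants that depend only on an upper bound for $\|w_0\|_\infty$. For $\theta,\mu>0$,
\[
\|Rw\|_2\lesssim\eps_N(\theta)\|w\|_{\cB^\theta},\qquad|\ip a{Tw}|+\|Ra\|_2\|Rw\|_2\lesssim\eps_N(\theta+\mu)\|a\|_{\cB^\mu}\|w\|_{\cB^\theta}.
\]
\end{lemma}

\begin{proof}
We have $T=f_0-f_0(L+f_0)^{-1}f_0$, so $T$ is self-adjoint and $0\le T\le f_0$. If $u=(L+f_0)^{-1}f_0w$, then $Tw=Lu$ and $w=u+f_0^{-1}Tw$. Applying $R$ to the last identity gives $T=R+R(1-f_0^{-1})T$. Its adjoint, $T=R+T(1-f_0^{-1})R$, gives the first bound. The identity itself then gives the second.

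On the block $2^j\le k<2^{j+1}$, the eigenvalues of $R$ are of order $1\wedge(2^j/J)^{2s}$. Summing over blocks bounds $\|Rw\|_2$ and $|\ip a{Rw}|$ as required. It remains to note that $\eps_N(\theta)\eps_N(\mu)\lesssim\eps_N(\theta+\mu)$.
\end{proof}

\begin{lemma}\label{resolvent}
Let $q$ be measurable and lie between two fixed positive constants. In cases (P) and (M),
\[
\|(L+q)^{-1}Q\|_\infty\lesssim\|Q\|_\infty .
\]
More generally, in case (M), let $\Omega$ be a compact interval, and let $|u|_\Omega$ be the infimum of the Mat\'ern RKHS norms on $\R$ of functions that differ from $u$ by a constant on $\Omega$. For any bounded weight $\chi>0$, the minimiser of $N^{-1}|u|_\Omega^2+\int_\Omega\chi(qu^2-2Qu)$ satisfies $\|u\|_\infty\le\|Q/q\|_\infty$.
\end{lemma}

\begin{proof}
\emph{Case (M).} If $s=1$, the squared RKHS norm on $\R$ is a multiple of $\int(u^2+u'^2)$. If $s<1$, then
\[
(1+\xi^2)^s=1+c_s\int_0^\infty(1-e^{-t\xi^2})e^{-t}t^{-1-s}\,dt .
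\]
The squared norm is then a multiple of $\int u^2+\iint(u(x)-u(y))^2k(x-y)\,dx\,dy$ with $k\ge0$. In both cases, it does not increase under composition with a $1$-Lipschitz map that fixes $0$.

Let $\Theta$ be $1$-Lipschitz and let $\tilde u=u+c$ on $\Omega$. Considering $\Theta(\tilde u-c)-\Theta(-c)$ shows that $|\Theta\circ u|_\Omega\le|u|_\Omega$. Truncation at $\pm\|Q/q\|_\infty$ therefore increases neither term of the functional. By strict convexity, the minimiser equals its truncation. Since $|\cdot|=|\cdot|_{[0,1]}$, the first claim is the case $\Omega=[0,1]$, $\chi=1$.

\emph{Case (P).} We use a commutator argument of the type introduced by \citet{CT}. Fix $x$ and let $\rho=(L+q)^{-1}\delta_x$. Then $((L+q)^{-1}Q)(x)=\ip\rho Q$, and $\|\rho\|_E\lesssim J^{1/2}$ by \eqref{sob}. It suffices to show that $\|\rho\|_1\lesssim1$.

Let $\omega(y)=e^{2\pi i(y-x)}-1$. Since $\omega(x)=0$, we have $(L+q)(\omega\rho)=[L,\omega]\rho$. The Fourier symbol $L(j)$ of $L$ satisfies
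\[
|L(j+1)-L(j)|\lesssim N^{-1}(1+|j|)^{2s-1}\lesssim J^{-1}(1+L(j)).
\]
Hence $\|[L,\omega]\rho\|_{E^*}\lesssim J^{-1}\|\rho\|_E$, and so $\|\omega\rho\|_2\lesssim J^{-1/2}$. The Cauchy--Schwarz inequality now gives
\[
\|\rho\|_1\le\big\|(1+J|\omega|)^{-1}\big\|_2\,\big\|(1+J|\omega|)\rho\big\|_2\lesssim J^{-1/2}J^{1/2}=1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem[Barthelm\'e and Chopin(2015)]{BC} S. Barthelm\'e and N. Chopin. The Poisson transform for unnormalised statistical models. \emph{Stat. Comput.}, 25, 2015.
\bibitem[Borell(1974)]{Bo} C. Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.}, 12, 1974.
\bibitem[Brascamp and Lieb(1976)]{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.}, 22, 1976.
\bibitem[Burkholder(1973)]{Bu} D. L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1, 1973.
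\bibitem[Castillo(2012)]{C12} I. Castillo. A semiparametric Bernstein--von Mises theorem for Gaussian process priors. \emph{Probab. Theory Related Fields}, 152, 2012.
\bibitem[Castillo and Rousseau(2015)]{CR15} I. Castillo and J. Rousseau. A Bernstein--von Mises theorem for smooth functionals in semiparametric models. \emph{Ann. Statist.}, 43, 2015.
\bibitem[Combes and Thomas(1973)]{CT} J.-M. Combes and L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.}, 34, 1973.
\bibitem[Dolera et al.(2026)]{DFG} E. Dolera, S. Favaro and M. Giordano. Posterior contraction rates in Sobolev norms and Bayesian derivative estimation for infinite-dimensional exponential families. arXiv:2608.11130, 2026.
\bibitem[Ghosal and van der Vaart(2017)]{GV} S. Ghosal and A. van der Vaart. \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press, 2017.
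\bibitem[Helffer and Sj\"ostrand(1994)]{HS} B. Helffer and J. Sj\"ostrand. On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.}, 74, 1994.
\bibitem[Knapik et al.(2011)]{KVZ} B. Knapik, A. van der Vaart and H. van Zanten. Bayesian inverse problems with Gaussian priors. \emph{Ann. Statist.}, 39, 2011.
\bibitem[L'Huillier et al.(2023)]{LTCR} A. L'Huillier, L. Travis, I. Castillo and K. Ray. Semiparametric inference using fractional posteriors. \emph{J. Mach. Learn. Res.}, 24, 2023. arXiv:2301.08158.
\bibitem[Nickl and Wang(2024)]{NW} R. Nickl and S. Wang. On polynomial-time computation of high-dimensional posterior measures by Langevin-type algorithms. \emph{J. Eur. Math. Soc.}, 26, 2024.
\bibitem[Nourdin and Peccati(2012)]{NP} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
\bibitem[Ray et al.(2026)]{RAR} R. Ray, M. Avella Medina and C. Rush. Statistical guarantees for data-driven posterior tempering. arXiv:2601.09122, 2026.
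\bibitem[Rivoirard and Rousseau(2012)]{RR12} V. Rivoirard and J. Rousseau. Bernstein--von Mises theorem for linear functionals of the density. \emph{Ann. Statist.}, 40, 2012.
\bibitem[Rosa(2026)]{Rosa} P. Rosa. Semiparametric Bernstein--von Mises theorems from Stein's method. arXiv:2609.37939, 2026.
\bibitem[Yiu et al.(2023)]{YFHR} A. Yiu, E. Fong, C. Holmes and J. Rousseau. Semiparametric posterior corrections. arXiv:2306.06059, 2023.
\end{thebibliography}

\end{document}
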